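\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hol}{\mathcal{H}ol}
\newcommand{\Loc}{\mathcal{L}oc}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ini}{in}

\title{The local information of difference equations in several variables}
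\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We define the local type of a holonomic difference module in any number of variables. It consists of a stalk and finitely many lattices in it, indexed by the faces of a rational hyperplane arrangement. We prove that holonomic difference modules are equivalent to compatible families of local types satisfying two explicit axioms. As a consequence, Herrad\'on Cueto's gluing theorem for the affine line holds in every dimension, along orbits of points and of rational subspaces. We also show that the local type and the nearby cycles of the Mellin transform along toric boundary divisors determine each other.
\end{abstract}

\section{Statements}

We study the singularities of algebraic systems of linear difference equations in $n$ variables. Let $A=\C[z_1,\dots,z_n]$ and $\Gamma=\Z^n$, and let $\Delta=\bigoplus_{k\in\Gamma}A\tau^k$ be the ring in which $\tau^kf(z)=f(z-k)\tau^k$. A difference module is a left $\Delta$-module, that is, a $\Gamma$-equivariant quasicoherent sheaf on $\A^n$. The Mellin transform $\tau_i\leftrightarrow t_i$, $z_i\leftrightarrow t_i\partial_{t_i}$ identifies difference modules with $D$-modules on $\mathbb G_m^n$. We write $\Hol(\A^n)$ for the category of holonomic ones. No regularity is assumed.

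For $n=1$, Herrad\'on Cueto \cite{H1} defined the local type at a point $p$ as the formal stalk together with two lattices. His main result \cite[Theorem 1]{H1} is that a holonomic module is glued from its local type and its restriction to $\A^1\setminus(p+\Z)$. He also identified the quotients by the two lattices with nearby cycles of the Mellin transform at $0$ and $\infty$. The gluing theorem was extended in \cite{H2} to reduced curves acted on by a virtually cyclic group. The local Mellin transforms at $z=\infty$ are treated in \cite{GS,GL}. All these results are one-dimensional.

On the line, a coherent subsheaf of full rank differs from its translate at finitely many points, so its translates have a limit on the left and on the right. In several variables the two differ along hypersurfaces, which can contain infinitely many points of an orbit, and there are infinitely many directions in which to translate. We show that the limits still exist and are finite in number (Theorem~\ref{thm:finite}), and that they give a gluing theorem for every $n$ (Theorem~\ref{thm:square}). Our main result is stronger than gluing at one orbit: it describes the whole category $\Hol(\A^n)$ in terms of local types (Theorem~\ref{thm:main}). Finally, we compare local types with nearby cycles (Theorem~\ref{thm:mellin}).

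Holonomic difference modules in several variables were studied by Loeser and Sabbah \cite{LS}. The fact that their poles can be confined to translates of finitely many rational hyperplanes goes back to Ore and Sato in rank one and to Sabbah \cite{S2} in general. Fans adapted to a holonomic module appear in Sabbah's work on $b$-functions \cite{S1}, and Wu \cite{W} constructs nearby cycles along logarithmic strata and proves linearity of their supports for regular modules. Our proofs do not depend on these results. Borrowed arguments are credited where they occur.

\subsection{The local type}

Points of $\A^n$ are scheme points, identified with prime ideals. We write $M_x$ for the stalk over the local ring $\cO_x$, so that $\tau^k$ maps $M_x$ to $M_{x+k}$. For $\gamma\in\Gamma$, let $x^\gamma$ be the generic point of the closure of $\ov{\{x\}}+\C\gamma$. The stabilizer of $x$ is $\Gamma_x=\{\gamma:x^\gamma=x\}$, and $\Gamma/\Gamma_x$ is torsion-free.

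A \textbf{rational hyperplane} is given by $\ell(z)=c$, where $\ell\ne0$ is an integral linear form and $c\in\C$. A \textbf{rational subspace} is a nonempty intersection of these; closed points and $\A^n$ itself are included. An \textbf{arrangement} $\cH$ is a finite union of $\Gamma$-orbits of rational hyperplanes. Let $H_x$ be the finite set of primitive linear parts, with both signs, of the members of $\cH$ through $x$. These forms cut $\R^n$ into relatively open cones, the \textbf{faces at $x$}. We write $\delta\le_x\gamma$ if $\delta$ is in the closure of the face containing $\gamma$. Equivalently, $\ell(\delta)>0$ implies $\ell(\gamma)>0$ for all $\ell\in H_x$.

\begin{construction}\label{con:type}
Let $M\in\Hol(\A^n)$, $x\in\A^n$ and $\gamma\in\Gamma$. For a sufficiently large finitely generated $A$-submodule $L\subseteq M$, and then for $j\gg0$, put
\[
M_x^\gamma=(\tau^{j\gamma}L)_x\subseteq M_x .
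\]
The \textbf{local type} of $M$ at $x$ is $M_x$ together with these submodules.
\end{construction}

For $n=1$, the completions of $M^{1}_p$ and $M^{-1}_p$ are the left and right lattices of \cite{H1}.

\begin{THEOREM}\label{thm:finite}
Let $M\in\Hol(\A^n)$. Its stalks are finitely generated, and $M^\gamma_x$ is independent of $L$ and $j$. There is one arrangement $\cH$ for which the following hold at every $x$.
\begin{enumerate}
\item If $\delta\le_x\gamma$, then $M_x^\gamma\subseteq M_x^\delta$. In particular $M_x^\gamma=:M_x^F$ depends only on the face $F$ containing $\gamma$.
\item $\depth M_x^F\ge\dim F-\dim F_{\min}$, where $F_{\min}$ is the face containing $0$. If $F$ is open, $M^F_x$ is free.
\end{enumerate}
\end{THEOREM}

Call $U\subseteq\A^n$ \textbf{admissible} if it is stable under $\Gamma$ and under generization. Let $\Hol(U)$ be the Serre quotient of $\Hol(\A^n)$ by the modules whose stalks vanish on $U$. For $U=\A^1\setminus(p+\Z)$ this is the category of holonomic modules on the punctured line used in \cite{H1}.

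Let $p\in U$ be the generic point of a proper rational subspace, with no other specialization in $U$, and let $U^*=U\setminus(p+\Gamma)$. The basic case is $U=\A^n$ with $p$ any closed point. In Section~\ref{sec:defs} we define categories $\Hol(D_p)$ and $\Hol(D_p^*)$ of coherent sheaves with finitely many lattices, on the formal disk at $p$ and on the punctured disk. Completing the local type gives a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=4em]
\Hol(U)\arrow[r]\arrow[d] & \Hol(U^*)\arrow[d]\\
\Hol(D_p)\arrow[r] & \Hol(D_p^*).
\end{tikzcd}
\end{equation}

\begin{THEOREM}\label{thm:square}
For every $n$, the square \eqref{eq:square} induces an equivalence $\Hol(U)\cong\Hol(D_p)\times_{\Hol(D_p^*)}\Hol(U^*)$.
\end{THEOREM}

The case $U=\A^1$ is \cite[Theorem 1]{H1}. To treat all points at once, we need one more construction.

\begin{construction}\label{con:limit}
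Let $P$ be a finitely generated $\cO_{x^\gamma}$-module with an invertible semilinear action of $\tau^\gamma$. Choose a finitely generated $A$-submodule $N$ generating $P$. The \textbf{limit lattice} is $\Lambda^\gamma_x(P)=\cO_x\cdot\tau^{j\gamma}N\subseteq P$ for $j\gg0$. It is independent of $N$ and $j$ (Section~\ref{sec:defs}).
\end{construction}

\begin{definition}\label{def:data}
A \textbf{family of local types} $E$ on an admissible set $U$ consists of finitely generated $\cO_x$-modules $E_x$ for $x\in U$, with submodules $E^\gamma_x$ for $\gamma\in\Gamma$. They come with transitive isomorphisms $\cO_y\otimes E_x\cong E_y$ for generizations $y$ of $x$, and with a compatible semilinear action $\tau^k:E_x\to E_{x+k}$ of $\Gamma$. These isomorphisms must identify the submodules with the same index $\gamma$. We impose two axioms.
\begin{enumerate}
\item[(L1)] The map $E_x\to E_{x^\gamma}$ sends $E_x^\gamma$ isomorphically onto $\Lambda_x^\gamma(E_{x^\gamma})$.
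\item[(L2)] For some arrangement, $\delta\le_x\gamma$ implies $E^\gamma_x\subseteq E^\delta_x$ at every $x\in U$.
\end{enumerate}
Morphisms are families of linear maps respecting all the structure. We call this category $\Loc(U)$.
\end{definition}

Note that (L1) gives $E_x^\gamma=E_x$ for $\gamma\in\Gamma_x$, and that (L2) remains true when the arrangement is enlarged.

\begin{THEOREM}\label{thm:main}
For every $n$ and every admissible $U\subseteq\A^n$, the functor $M\mapsto M|_U=(M_x,M_x^\gamma)_{x\in U}$ is an equivalence $\Hol(U)\cong\Loc(U)$. In particular, $\Hol(\A^n)\cong\Loc(\A^n)$.
\end{THEOREM}

Thus no module on an open set has to be given in advance, and holonomicity follows from the two axioms. An immediate consequence is that $\Hol(U_1\cup U_2)\cong\Hol(U_1)\times_{\Hol(U_1\cap U_2)}\Hol(U_2)$ for all admissible $U_1,U_2$. We do not address the global question of which objects of a single $\Hol(D_p^*)$ extend to $U^*$.

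\subsection{Vanishing cycles and Mellin transform}

A primitive integral form $\ell$ defines the toric variety $\Spec\C[t^k:\ell(k)\ge0]$, which adds one divisor to $\mathbb G_m^n$. Let $\psi^c_\ell M$ be the nearby cycles of $M$ along this divisor with exponent $c$, and let $\Psi_\ell M=\bigoplus_{c\in\C}\psi^c_\ell M$. This is again a difference module; the definition is recalled in Section~\ref{sec:mellin}.

\begin{definition}
For $\chi\in(\R^n)^*$, the \textbf{vanishing cycles} of $M$ at $x$ in the codirection $\chi$ are
\[
\Phi^\chi_xM=M_x\Big/\sum_{\chi(\gamma)>0}M^\gamma_x .
\]
Let $\Omega_\gamma=\{\chi:\chi(\gamma)>0\}$. These modules are the stalks of a sheaf $\Phi_xM$ on $(\R^n)^*$: the quotient of the constant sheaf $M_x$ by the sum of the constant sheaves $M^\gamma_x$ on $\Omega_\gamma$, extended by zero.
\end{definition}

\begin{THEOREM}\label{thm:mellin}
Let $M\in\Hol(\A^n)$ and $x\in\A^n$.
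\begin{enumerate}
\item The module $\Psi_\ell M$ is holonomic, and $(\Psi_\ell M)_x\cong\Phi_x^\ell M$ naturally. The submodule $(\Psi_\ell M)^\gamma_x$ is the image of $M_x^\gamma$ if $\ell(\gamma)=0$, and is zero otherwise.
\item For every $\gamma$, we have $H^0(\Omega_\gamma,\Phi_xM)=M_x/M_x^\gamma$ and $H^i(\Omega_\gamma,\Phi_xM)=0$ for $i>0$. Consequently
\[
M_x^\gamma=\bigcap_{\ell(\gamma)>0}\ker\big(M_x\to(\Psi_\ell M)_x\big).
\]
\end{enumerate}
\end{THEOREM}

For $n=1$, the first part is the comparison of vanishing and nearby cycles in \cite{H1}, and the second is a tautology. In general the second part is an inversion formula of Fourier--Sato type; compare \cite[\S3.7]{KS}.

\section{Difference modules in several variables}

\subsection{Holonomic modules}

Let $\Delta_N$ be the span of the $z^a\tau^k$ with $\deg z^a+|k|\le N$, where $|k|$ is the Euclidean norm. We say that $M$ is \textbf{locally holonomic} if $\dim\Delta_Nm=O(N^n)$ for each $m\in M$. The holonomic modules are the finitely generated locally holonomic ones. We use the following standard facts about $D$-modules (see \cite{HTT,LS}). The ring $\Delta$ is Noetherian. Holonomic modules form a Serre subcategory, and they have finite length and finite dimensional endomorphism rings. It follows that locally holonomic modules are closed under subquotients, sums and extensions.

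The next lemma is the usual construction of $b$-functions from initial ideals, as in \cite[\S5.1]{SST}, applied to a real weight.

\begin{lemma}\label{lem:b}
Let $M$ be holonomic, $m\in M$ and $\chi\in(\R^n)^*$. Let $\ell$ be an integral form vanishing on $\Gamma\cap\ker\chi$. There is a nonzero polynomial $b$ such that $b(\ell(z))m\in\sum_{\chi(k)>0}A\tau^km$.
\end{lemma}

\begin{proof}
Grade $\Delta$ by giving $A\tau^k$ the degree $\chi(k)$. Let $I$ be the annihilator of $m$, and let $\ini(I)$ be the left ideal spanned by the lowest degree parts of elements of $I$. Since $\Delta_N$ is graded, $\dim(\ini(I)\cap\Delta_N)\ge\dim(I\cap\Delta_N)$. So $\Delta/\ini(I)$ is holonomic.

If $Q\in\Delta$ is homogeneous, then $\ell$ takes a single value $a$ on the exponents $k$ occurring in $Q$, and $Q\ell(z)=(\ell(z)-a)Q$. Hence right multiplication by $\ell(z)$ is an endomorphism of $\Delta/\ini(I)$. Let $b$ be a nonzero polynomial annihilating it. Then $b(\ell(z))$ is an element of $\ini(I)$ of degree $0$, so it is the lowest degree part of an element of $I$.
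\end{proof}

\subsection{Coherent subsheaves}

\begin{definition}
An arrangement $\cH$ is \textbf{adapted} to a difference module $M$ if for every finite $\cF\subseteq\cH$ there is a finitely generated $A$-submodule $L\subseteq M$ such that each element of $M/L$ is killed by a product of equations of hyperplanes in $\cH\setminus\cF$. We then call $L$ \textbf{$\cF$-large}.
\end{definition}

Any finitely generated submodule containing $L$ is also $\cF$-large, and any arrangement containing $\cH$ is also adapted. Intersecting $L$ with a $\Delta$-submodule, or projecting it to a quotient, shows that $\cH$ is adapted to all subquotients of $M$.

\begin{proposition}\label{prop:adapted}
A difference module is holonomic if and only if it has an adapted arrangement.
\end{proposition}

The direct implication is close to the results of \cite{S1,S2}. What matters for us is that any finite set of hyperplanes can be avoided. We obtain this from the compactness argument of Bieri and Strebel \cite{BS}. The converse is proved at the end of this section. The equivalence is an analogue for modules of the characterization of holonomic hypergeometric terms in \cite{AP,CK}.

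\begin{proof}[Proof of the direct implication]
We may assume $M=\Delta m$. Identify $\R^n$ with its dual. Given a unit vector $\chi$, the annihilator of $\Gamma\cap\ker\chi$ is defined over $\mathbb Q$ and contains $\chi$. So it contains an integral $\ell$ with $\langle\ell,\chi\rangle>0$. Lemma~\ref{lem:b} gives a relation involving finitely many $\tau^w$, all with $\langle w,\chi\rangle>0$. These inequalities are open conditions on $\chi$. By compactness of the sphere, there are $\varepsilon>0$ and finitely many relations
\[
b_i(\ell_i(z))\,m\in\sum_{w\in K_i}A\tau^wm,\qquad K_i\subset\Gamma\text{ finite},
\]
such that for each unit vector $\chi$ some $i$ satisfies $\langle\ell_i,\chi\rangle\ge\varepsilon$ and $\langle w,\chi\rangle\ge\varepsilon$ for all $w\in K_i$. Let $\cH$ consist of the translates of the hyperplanes on which some $b_i(\ell_i(z))$ vanishes.

Given $\cF$, let $L=\sum_{|k|\le\rho}A\tau^km$. For $|k|>\rho$, choose $i$ corresponding to $\chi=-k/|k|$. Then
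\[
b_i\big(\ell_i(z)-\ell_i(k)\big)\tau^km\in\sum_{w\in K_i}A\tau^{k+w}m,
\]
where $|\ell_i(k)|\ge\varepsilon|k|$ and $|k+w|^2\le|k|^2-2\varepsilon|k|+|w|^2$. If $\rho$ is big enough, no factor on the left defines a member of $\cF$, and $|k+w|<|k|$. Induction on the integer $|k|^2$ shows that $L$ is $\cF$-large.
\end{proof}

\subsection{Difference modules along a rational subspace}

Let $Y$ be a rational subspace with generic point $\eta$, and let $G=\Gamma_\eta$. Let $\Sigma_Y\subset A$ consist of the polynomials whose restriction to $Y$ is a nonzero constant times a product of equations of rational hyperplanes not containing $Y$. Put $A_Y=\Sigma_Y^{-1}A\subseteq\cO_\eta$. The next result says that all singularities along $Y$ other than these hyperplanes are apparent.

\begin{proposition}\label{prop:circ}
Localization at $\eta$ is an equivalence from finitely generated $G$-equivariant $A_Y$-modules to finitely generated $G$-equivariant $\cO_\eta$-modules. Its inverse sends $P$ to the unique finitely generated $G$-stable $A_Y$-submodule $P^\circ\subseteq P$ that generates $P$.
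\end{proposition}

\begin{proof}
Let $x\in\Spec A_Y$ be a point which is not a generization of $\eta$, and let $G_x=G\cap\Gamma_x$. We claim that $G/G_x$ has rank at least $2$. Otherwise $\ov{\{x\}}\cap Y$ is a proper closed subset of $Y$ invariant under a subgroup of $G$ of corank at most $1$. It is then a finite, possibly empty, union of parallel rational hyperplanes of $Y$. By the Nullstellensatz $x$ meets $\Sigma_Y$, a contradiction.

It follows that a finitely generated equivariant $A_Y$-module vanishing at $\eta$ is zero, because the generic points of its support have finite orbits. Hence every such module embeds in its stalk at $\eta$. Moreover, if $N,N'\subseteq P$ are finitely generated and $G$-stable and $N$ generates $P$, then $(N+N')/N=0$. This proves uniqueness and full faithfulness.

For existence, take any finitely generated $A_Y$-submodule $N$ generating $P$. Let $B\subset\Spec A_Y$ be the closed set where $N$ differs from $\tau^\gamma N$ for some $\gamma$ in a fixed basis of $G$. It does not contain $\eta$. Suppose $B\neq\emptyset$, and let $x\in B$ have minimal height $h$. All $G$-translates of $N$ agree at points of height less than $h$, and any two of them differ at only finitely many points of height $h$. So for fixed $\gamma\in G$,
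\[
(\tau^kN)_x=(\tau^{k+\gamma}N)_x\quad\text{for all $k\in G$ outside finitely many cosets of $G_x$.}
\]
Write $G=G_x\oplus\Z^r$, with $r\ge2$. The complement of a box in $\Z^r$ is connected by steps along basis vectors. Therefore $(\tau^kN)_x$ takes one value $\Lambda_x$ for all $k$ outside finitely many cosets of $G_x$. Define $\Lambda_y$ in the same way for $y\in x+G$. Then $\tau^k\Lambda_y=\Lambda_{y+k}$ for $k\in G$, and $\Lambda_y=N_y$ for all but finitely many $y$.

We correct $N$ at each exceptional $y$ in turn. Write $\Lambda_y=N'_y$, with $N'$ a translate of the original $N$. Let $N_1/N$ be the $y$-power torsion of $(N+N')/N$, and replace $N$ by the kernel of $N_1\to(N_1)_y/\Lambda_y$. Since $N$ and $N'$ agree at the proper generizations of $y$, the new module has stalk $\Lambda_y$ at $y$ and is unchanged outside $\ov{\{y\}}$. After these corrections, $B$ has no point in $x+G$ and has gained no other point of height at most $h$. Repeating finitely many times makes $B$ empty.
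\end{proof}

In particular $P\mapsto P^\circ$ is exact, and $Q^\circ=Q\cap P^\circ$ for an equivariant submodule $Q\subseteq P$. If $M$ has an adapted arrangement, taking for $\cF$ the hyperplanes containing $Y$ shows that $A_Y\otimes_AM$ is finitely generated. Thus
\begin{equation}\label{eq:circ}
A_Y\otimes_AM=(M_\eta)^\circ .
\end{equation}

\begin{lemma}\label{lem:growth}
The following modules are locally holonomic.
\begin{enumerate}
\item $S^{-1}M$, where $M$ is holonomic and $S$ is generated by the equations of an arrangement.
\item The induced module $\bigoplus_{k\in\Gamma/G}\tau^kT^\circ$, where $T$ is a $G$-equivariant $\cO_\eta$-module of finite length.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in S$, the translates $f(z-k)$ with $|k|\le N$ have a common multiple $g_N\in S$ of degree $O(N)$, since each linear factor has $O(N)$ such translates. Hence $\Delta_N(m/f)\subseteq g_N^{-1}\Delta_{O(N)}m$. This proves the first part.

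For the second, filter $T$ by powers of $\eta$ to assume $\eta T=0$. After a change of coordinates in $\mathrm{GL}_n(\Z)$, the subspace $Y$ is given by fixing $z_{r+1},\dots,z_n$. These variables act by scalars on each summand, and $\Delta_N$ reaches $O(N^{n-r})$ summands. So it suffices to treat $Y=\A^n$.

Let $\mathbf e$ be a column of generators of $T^\circ$ which includes a given element. Write $\tau^\gamma\mathbf e=a_\gamma\mathbf e$. The matrices $a_\gamma$ can be chosen with all their poles in one arrangement: choose them for the basis vectors and their negatives, and multiply translates. Take generators $\gamma_0,\dots,\gamma_n$ of $\Gamma$ parallel to no hyperplane of this arrangement, for instance a suitable vector and its sums with the basis vectors.

Any $k$ with $|k|\le N$ is $\sum j_i\gamma_i$ with $j_i=O(N)$. So $\tau^k\mathbf e$ is obtained from $\mathbf e$ by multiplying $O(N)$ translates of the matrices $a_{\pm\gamma_i}$. For a fixed $i$, successive translates of a polar hyperplane are distinct. Each hyperplane therefore occurs in the denominator a bounded number of times, and only $O(N)$ hyperplanes occur as $k$ varies. Thus all these products have a common denominator and numerators of degree $O(N)$, which gives the bound $O(N^n)$.
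\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:adapted}]
Let $\cH$ be adapted to $M$. Let $L$ be large for the finitely many hyperplanes meeting $\{\operatorname{Re}z\in[0,1]^n\}$. Then $M/\Delta L$ vanishes at a point of each orbit of closed points, so $M=\Delta L$. As $M$ is Noetherian and the hypothesis passes to quotients, it suffices to find a nonzero holonomic submodule when $M\ne0$.

Let $\eta$ be a maximal associated prime of $M$. Let $Y$ be the intersection of the set $\cF$ of hyperplanes of $\cH$ through $\eta$, and let $L$ be $\cF$-large. If $\gamma$ is parallel to $Y$, then $L$ and $M$ agree at all the points $\eta+j\gamma$, so these are associated primes of $L$. There are finitely many of those, so $\gamma$ fixes $\eta$. Hence $\eta$ is the generic point of $Y$. By maximality and \eqref{eq:circ}, the nonzero module $\{m\in M:\eta m=0\}$ embeds in $T^\circ$, where $T$ is the socle of $M_\eta$. The $\Delta$-module it generates is a subquotient of the module in Lemma~\ref{lem:growth}(2).
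\end{proof}

\section{Restriction to the formal disk}

\subsection{Finiteness of the local type}

Fix an arrangement $\cH$ and a point $x$. We say that $k\in\Gamma$ is \textbf{$r$-deep} if every $\ell\in H_x$ satisfies $\ell(k)=0$ or $|\ell(k)|\ge r$. A submodule is \textbf{large at $x$} if it is large for the set of hyperplanes of $\cH$ through $x$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\cH$ be adapted to $M$ and let $L$ be large at $x$. Then $M_x=L_x$ is finitely generated. We claim that for every finitely generated $A$-submodule $L'\subseteq M$ there is an $r$ such that
\begin{equation}\label{eq:deep}
(\tau^kL')_x\subseteq(\tau^kL)_x\quad\text{for all $r$-deep $k$.}
\end{equation}
Indeed, $(L+L')/L$ is supported on finitely many hyperplanes $\{\ell=c\}$ of $\cH$ which miss $x$, with $\ell$ primitive. If $x-k$ lies on one of them, then $\ell\in H_x$, and $\ell(k)=\ell(x)-c$ is one of finitely many nonzero numbers. This is impossible for $k$ deep enough.

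Write $C_k=(\tau^kL)_x$. For each face $F$, the monoid $\ov F\cap\Gamma$ is finitely generated by Gordan's lemma. Let $K$ be a finite symmetric set containing generators of all these monoids, and let $r_0\geq 1$ be an integer given by \eqref{eq:deep} for $L'=\sum_{w\in K}\tau^wL$. If $k\in F$ is $r_0$-deep and $w\in K\cap\ov F$, then $k+w\in F$ is also $r_0$-deep. Applying \eqref{eq:deep} to both gives $C_{k+w}=C_k$. Hence $C_k=C_{k+k'}=C_{k'}$ for any two $r_0$-deep $k,k'\in F$. This common value is $M_x^F$, and by \eqref{eq:deep} it is the same for every large $L$.

If $\delta\le_x\gamma$, then $r_0\gamma+j\delta$ is $r_0$-deep and in the face of $\gamma$ for all $j\ge0$. So $M^\gamma_x=(\tau^{j\delta}\tau^{r_0\gamma}L)_x$, and for $j\gg0$ this is contained in $M_x^\delta$ by \eqref{eq:deep}.

Let $d=\dim F-\dim F_{\min}$, and choose $u_1,\dots,u_d\in H_x$ linearly independent on the span of $F$. They define $u:\A^n\to\A^d$, and $u(x)$ is a closed point. By generic flatness, $L$ is flat over a dense open subset of $\A^d$. The points $u(x)-u(k)$, for $r_0$-deep $k\in F$, are Zariski dense, so one of them lies in this subset. Since $M^F_x=\tau^k(L_{x-k})$, the functions $u_i-u_i(x)$ form a regular sequence on $M_x^F$, unless this module is zero (and has infinite depth).

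Finally, if $F$ is open, choose $\gamma\in F\cap\Gamma$ parallel to no member of $\cH$, and a closed specialization $q$ of $x$. Enlarge $\cH$ by $n$ independent hyperplanes through $q$ not parallel to $\gamma$, and their translates. The bound just proved gives $\depth M_q^\gamma\ge n$, so $M^\gamma_q$ is free. A submodule large at $q$ is large at $x$, so $M^\gamma_x$ is a localization of $M_q^\gamma$.
\end{proof}

\begin{definition}
Let $E_x$ have submodules $E^\gamma_x$ satisfying the condition in (L2). A family $(e_k)_{k\in\Gamma}$ in $E_x$ is \textbf{bounded} if there is a $\rho$ such that each $e_k$ lies in $E^\gamma_x$ for some $\gamma$ with $|\gamma-k|\le\rho$.
\end{definition}

\begin{lemma}\label{lem:bounded}
\leavevmode
\begin{enumerate}
\item Let $M$ be holonomic and $L'\subseteq M$ a finitely generated $A$-submodule. There is a $\rho$ such that each $(\tau^kL')_x$ lies in some $M^\gamma_x$ with $|\gamma-k|\le\rho$. In particular $((\tau^km)_x)_k$ is bounded for all $m\in M$.
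\item A sum of two bounded families is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for any function $r:\Gamma\to\mathbb N$ there is a finite set $K\subset\Gamma$ such that every $k\in\Gamma$ can be written as $\delta+w$, with $w\in K$ and $\delta$ an $r(w)$-deep vector. If not, enumerate $\Gamma=\{w_1,w_2,\dots\}$ and choose $k_i$ so that $k_i-w_j$ is not $r(w_j)$-deep for any $j\le i$. Pass to a subsequence along which each $\ell(k_i)$, $\ell\in H_x$, is constant or tends to $\pm\infty$. If $w$ is a term of this subsequence, then $k_i-w$ is eventually $r(w)$-deep, a contradiction.

For (1), take $r(w)\ge r_0$ as given by \eqref{eq:deep} for $\tau^wL'$. Then $(\tau^kL')_x\subseteq M_x^\delta$. For (2), let $\rho$ work for both families, and take $r(w)>|\ell(w+v)|$ for all $\ell\in H_x$ and $|v|\le\rho$. Then $\delta\le_x\gamma$ whenever $|\gamma-k|\le\rho$, so both $k$-th terms lie in $E_x^\delta$.
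\end{proof}

\subsection{The restriction functors}\label{sec:defs}

The points $x+j\gamma$, for any infinite set of integers $j$, are dense in the closure of $x^\gamma$. So a polynomial $f\notin x^\gamma$ lies in $x-j\gamma$ for only finitely many $j$. Two choices $N,N'$ in Construction~\ref{con:limit} agree after inverting such an $f$, so they give the same module for $j\gg0$. Taking $N'=\tau^\gamma N$ shows independence of $j$.

\begin{proposition}\label{prop:exact}
For holonomic $M$, the collection $M|_U$ is a family of local types. Each functor $M\mapsto M^\gamma_x$ is exact, and $|_U$ induces a faithful functor $\Hol(U)\to\Loc(U)$.
\end{proposition}

\begin{proof}
Let $L$ be large at $x$. Then $L$ is large at the generizations of $x$, and $\tau^kL$ is large at $x+k$. This gives the compatibilities in Definition~\ref{def:data}, and (L2) is Theorem~\ref{thm:finite}(1). The image of $L$ generates $M_{x^\gamma}$, so $M^\gamma_x$ maps onto the limit lattice. The kernel of $L\to M_{x^\gamma}$ is killed by some $f\notin x^\gamma$, so its stalk at $x-j\gamma$ vanishes for $j\gg0$. This proves (L1).

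Functoriality holds because a large submodule of the target can be chosen to contain the image of $L$. Given $M'\subseteq M$, the modules $L\cap M'$ and $L/(L\cap M')$ are large in $M'$ and $M/M'$, which gives exactness. Hence $|_U$ inverts the morphisms whose kernel and cokernel vanish on $U$, and factors through $\Hol(U)$. A morphism that is zero on the stalks in $U$ has image vanishing on $U$, so it is zero in $\Hol(U)$.
\end{proof}

Let $p$ be as in Theorem~\ref{thm:square}. Let $R$ be the completion of $\cO_p$, let $D_p=\Spec R$, and let $D_p^*$ be the complement of its closed point.

\begin{definition}\label{def:disk}
An object of $\Hol(D_p)$ is a finitely generated $\Gamma_p$-equivariant $R$-module $E$ with $\Gamma_p$-stable submodules $E^\gamma$, for $\gamma\in\Gamma\setminus\Gamma_p$, such that:
\begin{enumerate}
\item each $E^\gamma$ has the same rank as $E$ and has no nonzero submodule of finite length;
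\item for some arrangement, $\delta\le_p\gamma$ implies $E^\gamma\subseteq E^\delta$.
\end{enumerate}
An object of $\Hol(D_p^*)$ is a $\Gamma_p$-equivariant coherent sheaf $E$ on $D_p^*$ with finitely generated $\Gamma_p$-stable $R$-submodules $E^\gamma\subseteq H^0(D_p^*,E)$, subject to the same two conditions. Morphisms are equivariant linear maps preserving each $E^\gamma$.
\end{definition}

If $p$ is closed, then $\Gamma_p=0$ and $R=\C[[z-p]]$. For $n=1$ we recover the two local categories of \cite{H1}.

The bottom arrow in \eqref{eq:square} restricts $E$ and takes the images of the $E^\gamma$, which are isomorphic to the $E^\gamma$ by condition 1. The left arrow is $M\mapsto(R\otimes M_p,R\otimes M_p^\gamma)$; here condition 1 follows from (L1). If $M$ vanishes on $U^*$, then $M_p$ has finite length and $M_p^\gamma=0$ for $\gamma\notin\Gamma_p$. By exactness, the composite of these two arrows factors through $\Hol(U^*)$. This defines the right arrow.

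\subsection{Gluing over a puncture}

The following two lemmas are also used in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:germs}
Sections of a coherent sheaf on a Noetherian scheme correspond bijectively to families of germs compatible with generization. The same holds for morphisms of coherent sheaves.
\end{lemma}

\begin{proof}
Given such a family $(s_x)$, represent $s_x$ by a section $s$ on a neighborhood of $x$. Shrink the neighborhood until all the associated points of the sheaf in it are generizations of $x$. For $y$ in this neighborhood, $s_y$ and the germ of $s$ agree at every associated point generizing $y$, so they are equal. These local sections glue. For morphisms, apply this to the sheaf $\mathcal{H}om$.
\end{proof}

\begin{lemma}\label{lem:lifts}
Let $E,E'\in\Loc(U)$ and $x\in U$. Let $\theta$ be an isomorphism between their restrictions to an admissible set $V\subseteq U$ containing $x^\gamma$. There is an isomorphism $E^\gamma_x\to E'^\gamma_x$, $e\mapsto e'$, such that $\theta(e_y)=e'_y$ for every generization $y\in V$ of $x$.
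\end{lemma}

\begin{proof}
The map $\theta$ identifies the limit lattices at $x^\gamma$, so (L1) lets us define $e'$ by $\theta(e_{x^\gamma})=e'_{x^\gamma}$. Both $\theta(e_y)$ and $e'_y$ lie in $E'^\gamma_y$. They agree at $y^\gamma$, which is a generization of $x^\gamma$. By (L1) they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}, assuming Theorem~\ref{thm:main}]
We may replace the top row of \eqref{eq:square} by $\Loc(U)\to\Loc(U^*)$. Let $M$ be holonomic, and let $J$ be the module of sections of $M_p$ on the punctured spectrum of $\cO_p$. By Lemmas~\ref{lem:germs} and~\ref{lem:lifts}, an extension of $M|_{U^*}$ to $U$ gives the following data:
\begin{enumerate}
\item[(a)] a finitely generated $\Gamma_p$-equivariant $\cO_p$-module $E_p$, equivariantly identified with $M_p$ on the punctured spectrum;
\item[(b)] for $\gamma\notin\Gamma_p$, lifts $M^\gamma_p\to E_p$ of the injections $M^\gamma_p\to J$, whose images $E^\gamma_p$ are $\Gamma_p$-stable and satisfy condition 2 of Definition~\ref{def:disk}.
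\end{enumerate}
Conversely, these data define an extension. Put $E_p^\gamma=E_p$ for $\gamma\in\Gamma_p$ and translate along the orbit. Axiom (L1) and compatibility with generization are inherited from $M$. For (L2), take an arrangement containing the one for $M$, the one in (b), and hyperplanes cutting out $\ov{\{p\}}$.

We now use formal gluing \cite[Theorem 2.6]{Ar}: finitely generated $\cO_p$-modules are equivalent to triples made of a finitely generated $R$-module, a coherent sheaf on the punctured spectrum of $\cO_p$, and an isomorphism between them on $D_p^*$. So (a) is equivalent to an equivariant $R$-module $E$ identified with $R\otimes M_p$ on $D^*_p$. By full faithfulness of formal gluing, a lift as in (b) is equivalent to a map $R\otimes M^\gamma_p\to E$ restricting to the inclusion on $D_p^*$. This is the same as a submodule $E^\gamma\subseteq E$ mapping isomorphically onto the given submodule of $H^0(D_p^*,E)$. Inclusions of submodules can be checked after completion. We have obtained exactly the objects of the fiber product lying over $M$. Morphisms correspond for the same two reasons: they glue, and preservation of submodules can be checked after completion.
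\end{proof}

\begin{example}
Let $n=2$ and $(\ell_1,\ell_2,\ell_3)=(z_1,z_2,-z_1-z_2)$. Let $h$ be the product of the gamma functions of $\ell_1,\ell_2,\ell_3$, and let $M=\Delta h\subset\C(z)h$. It is holonomic by Lemma~\ref{lem:growth}(2). At the origin, $\tau^kh/h$ is a unit times $\prod_{\ell_i(k)<0}\ell_i$. Therefore
\[
M_0=\cO_0h,\qquad M_0^\gamma=\Big(\prod_{\ell_i(\gamma)<0}\ell_i\Big)M_0 .
\]
The six open faces carry six different lattices. The module $\Phi^\chi_0M$ is $\cO_0/(\ell_i)$ when $\chi$ is a positive multiple of $-\ell_i$, and is $\C$ for all other $\chi\neq0$.
\end{example}

\section{Local Mellin transform}\label{sec:mellin}

\subsection{Nearby cycles}

Let $\ell$ be primitive, and let $L$ be a finitely generated $A$-submodule generating the holonomic module $M$ over $\Delta$. Put $V^aM=\sum_{\ell(k)\ge a}\tau^kL$. This is a good $V$-filtration along the divisor defined by $\ell$, and $\ell(z)$ is an Euler field for that divisor. Lemma~\ref{lem:b} with $\chi=\ell$ gives $b\ne0$ such that $b(\ell(z)-a)V^aM\subseteq V^{a+1}M$ for all $a\in\Z$. So $\ell(z)$ acts locally finitely on $M/V^aM$.

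For fixed $c$, the generalized $c$-eigenspace of $M/V^aM$ is independent of $a\gg0$. It is independent of $L$, because any two of these filtrations are contained in shifts of each other. This eigenspace is $\psi_\ell^cM$, the piece of exponent $c$ in the graded module of the Kashiwara--Malgrange filtration. It is a quotient of $M$ as an $A$-module, and $\tau^k$ maps it to $\psi_\ell^{c+\ell(k)}M$.

\begin{proof}[Proof of Theorem~\ref{thm:mellin}(1)]
The stalk $(\psi^c_\ell M)_x$ vanishes unless $\ell-c\in x$, which happens for at most one $c$. So $(\Psi_\ell M)_x=M_x/(V^aM)_x$ for $a\gg0$. Choose $L$ large at $x$. Then $(V^aM)_x$ contains $M_x^\gamma$ whenever $\ell(\gamma)>0$. Conversely, if $\ell(k)\ge a\gg0$, Lemma~\ref{lem:bounded} places $(\tau^kL)_x$ in some $M^\gamma_x$ with $\ell(\gamma)>0$. This gives the isomorphism with $\Phi^\ell_xM$.

Let $\cH$ be adapted to $M$ and contain the zeros of $b(\ell(z))$. If $L$ is $\cF$-large, let $L'$ be the direct sum of its images in those $\psi^c_\ell M$ for which $\{\ell=c\}\in\cF$. Then $L'$ is $\cF$-large in $\Psi_\ell M$, which is therefore holonomic by Proposition~\ref{prop:adapted}. We compute its local type using $L'$. If $\ell(\gamma)=0$, then $\tau^{j\gamma}$ commutes with the projections $M\to\psi^c_\ell M$, and we get the image of $M^\gamma_x$. Otherwise the support of $\tau^{j\gamma}L'$ misses $x$ for $j\gg0$.
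\end{proof}

\subsection{The inversion formula}

Let $P$ be the set of faces at $x$, ordered by inclusion of closures. For $Q\subseteq P$, consider the complex
\[
C_i(Q)=\bigoplus_{F_0<\dots<F_i\text{ in }Q}M_x^{F_i},
\]
whose differential is the alternating sum of the maps omitting one face. If $Q$ has a least element $F$, prepending $F$ to chains shows that the homology is $M_x^F$, in degree $0$. Let $P_\chi$ be the set of faces meeting $\{\chi>0\}$, and let $K(\chi)=C(P)/C(P_\chi)$. Its summands are indexed by the chains with $\chi\le0$ on $F_0$, and $H_0(K(\chi))=\Phi_x^\chi M$.

\begin{proposition}\label{prop:acyclic}
$H_i(K(\chi))=0$ for $i>0$.
\end{proposition}

\begin{proof}
We first note that the poset of faces meeting a nonempty convex set $Z$ is contractible. Map each point of $Z$ to its face. The preimage of the set of faces $\ge F$ is the intersection of $Z$ with some open half-spaces, so it is open in $Z$, convex and nonempty. By McCord's theorems \cite[Theorems 2 and 6]{Mc}, a continuous map to a finite poset for which these preimages are contractible identifies the weak homotopy types of the source and of the order complex.

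We use induction on the height of $x$. Let $y$ be a proper generization of $x$, let $P'$ be the poset of faces at $y$, and let $u:P\to P'$ send a face to the one containing it. Then $\cO_y\otimes M_x^F=M_y^{u(F)}$. The homological form of Quillen's Theorem A \cite{Q} says that an order-preserving map $u:Q\to Q'$ induces a quasi-isomorphism on the complexes above, for coefficients pulled back from $Q'$, if every $\{F\in Q:u(F)\le F'\}$ is contractible. For $P\to P'$ and $P_\chi\to P'_\chi$, these are the posets of faces meeting the nonempty convex sets $\ov{F'}$ and $\ov{F'}\cap\{\chi>0\}$. So $\cO_y\otimes K(\chi)$ is quasi-isomorphic to the corresponding complex at $y$. By induction, $H_i(K(\chi))$ has finite length for $i>0$.

In a chain $F_0<\dots<F_i$ we have $\dim F_i-\dim F_{\min}\ge i$. Hence $\depth K_i(\chi)\ge i$ by Theorem~\ref{thm:finite}. We conclude by the acyclicity lemma \cite[Lemme 1.8]{PS}: a bounded complex $\cdots\to K_1\to K_0$ of finitely generated modules over a Noetherian local ring, with $\depth K_i\ge i$ and with $H_i$ of finite length for $i>0$, has $H_i=0$ for $i>0$.
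\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mellin}(2)]
The $K(\chi)$ are the stalks of a bounded complex of sheaves $\mathcal K$ on $(\R^n)^*$. The summand of $\mathcal K_i$ indexed by $F_0<\dots<F_i$ is the constant sheaf $M_x^{F_i}$ on the closed convex cone $\{\chi:\chi|_{F_0}\le0\}$. By Proposition~\ref{prop:acyclic}, $\mathcal K$ resolves $\Phi_xM$.

The intersection of this cone with $\Omega_\gamma$ is convex, and it is empty exactly when $\gamma\in\ov{F_0}$. Let $F$ be the face of $\gamma$. Constant sheaves on convex sets have no higher cohomology, so the cohomology of $\Phi_xM$ on $\Omega_\gamma$ is computed by
\[
C(P)\big/C(\{F'\in P:F'\ge F\}).
\]
Both posets have a least element, and $M^F_x\to M_x$ is injective. The homology is therefore $M_x/M_x^F$, in degree $0$.

Thus an element of $M_x$ lies in $M_x^\gamma$ if and only if it vanishes in $\Phi^\chi_xM$ for all $\chi\in\Omega_\gamma$. For such a $\chi$, choose a primitive integral $\ell$ with the same signs as $\chi$, including zeros, on $\gamma$ and on finite generating sets of the closed faces. Then $P_\ell=P_\chi$, so $\Phi^\ell_xM=\Phi^\chi_xM$. The last formula follows from part (1).
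\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The functor is faithful by Proposition~\ref{prop:exact}. We show first that it is full, and then construct a preimage of a given family one rational subspace at a time.

\begin{lemma}\label{lem:sub}
Let $M$ be holonomic, and let $E\to M|_U$ be a morphism in $\Loc(U)$ which is injective on stalks. There is a $\Delta$-submodule $N\subseteq M$ with $N_x=E_x$ for all $x\in U$.
\end{lemma}

\begin{proof}
As $M$ has finite length, there is a minimal $N$ with $E_x\subseteq N_x$ for all $x\in U$. Let $Q_x=N_x/E_x$, and suppose that $y\in U$ has minimal height among the points with $Q_y\ne0$. Then $Q_y$ has finite length.

For $\gamma\notin\Gamma_y$, the stalks of $E$ and $N$ at $y^\gamma$ coincide. By (L1), the submodules $E^\gamma_y$ and $N^\gamma_y$ of $M_y^\gamma$ have the same image in $M_{y^\gamma}$, so they are equal. Lemma~\ref{lem:bounded} now shows that for $m\in N$ we have $(\tau^km)_y\in E_y$ for all $k$ outside finitely many cosets of $\Gamma_y$. We obtain a nonzero $\Delta$-linear map
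\[
N\longrightarrow\bigoplus_{y'\in y+\Gamma}Q_{y'} .
\]
Its localization at $x\in U$ is the sum of the maps $N_x\to Q_{y'}$ for the $y'$ that generize $x$, so it kills $E_x$. Its kernel contradicts the minimality of $N$.
\end{proof}

Given $\phi:M|_U\to M'|_U$, apply the lemma to $(1,\phi):M|_U\to(M\oplus M')|_U$. The resulting $N$ projects isomorphically to $M$ in $\Hol(U)$, and the composite $M\cong N\to M'$ induces $\phi$. So the functor is full.

Fix $E\in\Loc(U)$. The module $M''$ in the next proof is modeled on the inverse functor of \cite[Section 6]{H1}, with boundedness replacing the conditions at the two ends of the orbit.

\begin{lemma}\label{lem:step}
Let $Y$ be a rational subspace with generic point $\eta\in U$. Let $V\subseteq U\setminus(Y+\Gamma)$ be admissible and contain all proper generizations of $\eta$. If the restriction of $E$ to $V$ comes from a holonomic module $M$, then its restriction to $V\cup(\eta+\Gamma)$ also comes from a holonomic module.
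\end{lemma}

\begin{proof}
Let $G=\Gamma_\eta$. Throughout the proof $y$ ranges over $\eta+\Gamma$, and Proposition~\ref{prop:circ} is applied to each translate of $Y$.

\emph{Step 1: removing $Y+\Gamma$.} Write $Y=\bigcap_{i=1}^s\{\ell_i=c_i\}$, where the $\ell_i$ form a basis of the integral forms vanishing on $G$. Let $S_i$ be the multiplicative set generated by the translates of $\ell_i-c_i$, and let
\[
\wt M=\ker\Big(\bigoplus_iS_i^{-1}M\longrightarrow\bigoplus_{i<j}(S_iS_j)^{-1}M\Big)
\]
be the kernel of the \v Cech differential. It is zero if $Y=\A^n$, and it is locally holonomic by Lemma~\ref{lem:growth}(1). If $x\notin Y+\Gamma$, some $S_i$ consists of units at $x$, so $M_x\cong\wt M_x$. The stalk $\wt M_y$ is the module of sections of $M_y$ on the punctured spectrum of $\cO_y$. Lemma~\ref{lem:germs} identifies $E_y$ with $M_y$ on that scheme, and so gives equivariant maps $u:E_y\to\wt M_y$. The kernel $T_y$ has finite length, and each element of the cokernel is killed by a power of $y$.

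\emph{Step 2: gluing.} Let $M''$ be the set of pairs $(m,e)\in\wt M\times\prod_yE_y^\circ$ such that
\[
u(e_y)=m_y\ \text{ for all $y$},\qquad\text{and }(\tau^ke_{\eta-k})_{k\in\Gamma}\text{ is a bounded family in }E_\eta .
\]
Boundedness is preserved by shifting $k$, by termwise multiplication by elements of $\cO_\eta$, and by sums (Lemma~\ref{lem:bounded}). So $M''$ is a $\Delta$-module. We claim that there is an exact sequence
\begin{equation}\label{eq:four}
0\longrightarrow\bigoplus_yT_y^\circ\longrightarrow M''\longrightarrow\wt M\longrightarrow\bigoplus_y\wt M_y/u(E_y).
\end{equation}
By (L1), we have $E^\gamma_\eta\cap T_\eta=0$ for $\gamma\notin G$ and $E^\gamma_\eta=E_\eta$ for $\gamma\in G$. So an element of $\prod T_y^\circ$ gives a bounded family exactly when it has finite support. This identifies the kernel of $M''\to\wt M$.

Let $m\in\wt M$, and let $N\subseteq\wt M$ be the holonomic module generated by $m$ and the image of $M$. Then $N|_V\cong M|_V$. By Lemma~\ref{lem:lifts}, $u$ maps $E^\gamma_\eta$ isomorphically onto $N_\eta^\gamma$ for $\gamma\notin G$. Choose a representative $k$ of each coset of $G$. By Lemma~\ref{lem:bounded} and \eqref{eq:circ}, for all but finitely many of these $k$ there is a $\gamma\notin G$, at bounded distance from $k$, with
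\[
(\tau^km)_\eta\in N^\gamma_\eta\cap N_\eta^\circ=(N^\gamma_\eta)^\circ .
\]
Define $\tau^ke_{\eta-k}$ as its preimage in $(E^\gamma_\eta)^\circ$. For $w\in G$ we then have $\tau^{k+w}e_{\eta-k}\in E_\eta^\gamma=E_\eta^{\gamma+w}$, because all hyperplanes through $\eta$ are parallel to $w$. Thus the boundedness condition holds on all these cosets.

In particular $m_y\in u(E_y)$ for almost all $y$, so the last map in \eqref{eq:four} is defined. Suppose that it kills $m$. At each of the finitely many remaining points $y$,
\[
m_y\in N_y^\circ\cap u(E_y)=(N_y\cap u(E_y))^\circ\subseteq u(E_y)^\circ=u(E_y^\circ),
\]
and we choose any lift $e_y\in E_y^\circ$. The remaining cosets are at bounded distance from $G$, so the family is still bounded. Hence $(m,e)\in M''$, and \eqref{eq:four} is exact.

\emph{Step 3: the stalks.} By \eqref{eq:four} and Lemma~\ref{lem:growth}(2), $M''$ is locally holonomic. The two direct sums in \eqref{eq:four} are supported on $Y+\Gamma$, so $M''_x\cong\wt M_x\cong M_x$ elsewhere. The projection $(m,e)\mapsto e_\eta$ maps the localization of \eqref{eq:four} at $\eta$ to the exact sequence
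\[
0\longrightarrow T_\eta\longrightarrow E_\eta\longrightarrow\wt M_\eta\longrightarrow\wt M_\eta/u(E_\eta).
\]
The five lemma gives $M''_\eta\cong E_\eta$. Since $u(e_\eta)=m_\eta$, this is compatible with the identifications at the generizations of $\eta$.

The kernel of $M\to\bigoplus_y\wt M_y/u(E_y)$ is finitely generated over $\Delta$ and agrees with $M$ outside $Y+\Gamma$. Lift the images of its generators to $M''$, and add finitely many elements generating $M''_\eta$. Together they generate a holonomic module $M'\subseteq M''$ with the same stalks as $M''$ on $V\cup(\eta+\Gamma)$.

\emph{Step 4: the lattices.} Both $M$ and $M'$ map to a holonomic submodule of $\wt M$ by maps which are bijective on the stalks in $V$. So $M'|_V\cong M|_V$ by Proposition~\ref{prop:exact}. The module $M'^\gamma_\eta$ is generated by $\tau^{j\gamma}e_{\eta-j\gamma}$, for finitely many pairs $(m,e)$ and any $j\gg0$. Each of these elements lies in some $E^\delta_\eta$ with $\delta$ at bounded distance from $j\gamma$. For $j\gg0$ this forces $\gamma\le_\eta\delta$. Hence $M'^\gamma_\eta\subseteq E^\gamma_\eta$. Both map isomorphically onto the same limit lattice, so they are equal.
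\end{proof}

\begin{proof}[Proof of essential surjectivity]
Suppose that $E$ comes from a holonomic module on $V=U\setminus Z$, where $Z$ is a finite union of orbits of rational subspaces. This holds trivially for $Z=\A^n$. If $Z\ne\emptyset$, write $Z=(Y+\Gamma)\cup Z_1$, where $Y$ has maximal dimension and $Z_1$ is the union of the other orbits. We will replace $Y+\Gamma$ by finitely many orbits of smaller dimension. After finitely many such replacements $Z$ is empty, which proves the theorem.

Let $\eta$ be the generic point of $Y$. If $\eta\notin U$, then $Y+\Gamma$ misses $U$ and can be dropped. Otherwise all proper generizations of $\eta$ lie in $V$. Lemma~\ref{lem:step} gives a holonomic $M'$ and an isomorphism $\theta$ from $E$ to the local types of $M'$ on $V\cup(\eta+\Gamma)$. Let $\cH$ be an arrangement for which (L2) holds for both $E$ and $M'$. Intersect $Y$ with the members of $\cH$ not containing it, and let $Z_2$ be the union of all translates of these intersections. The members of $\cH$ that meet $Y$ without containing it form finitely many $\Gamma_\eta$-orbits. So $Z_2$ is a finite union of orbits of rational subspaces of smaller dimension. We extend $\theta$ to $U\setminus(Z_1\cup Z_2)$.

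Let $q\in(U\cap Y)\setminus(Z_1\cup Z_2)$, and let $x$ be a generization of $q$. Then $x\in Y$ or $x\in V$. Every member of $\cH$ through $x$ contains $Y$, so (L2) gives $E_x^\gamma=E_x$ for $\gamma\in\Gamma_\eta$. Choose a basis $\gamma_1,\dots,\gamma_r$ of $\Gamma_\eta$, and put $x_0=x$ and $x_i=x_{i-1}^{\gamma_i}$. These points are again generizations of $q$, so (L1) gives
\[
E_{x_{i-1}}\overset{\sim}{\longrightarrow}\Lambda^{\gamma_i}_{x_{i-1}}(E_{x_i})\subseteq E_{x_i},
\]
and likewise for $M'$. The point $x_r$ is a generization of $\eta$, and equals $\eta$ if $x\in Y$. Taking $x=q$, descending induction on $i$ shows that $\theta_\eta$ restricts to an isomorphism $\theta_q:E_q\to M'_q$. We do the same on the translates of $Y$.

These maps commute with translations and with generizations inside $Y$, because they are restrictions of the maps on $\eta+\Gamma$. They also commute with generization to a point $x\in V$. Indeed, $M'_x$ embeds in $M'_{x_r}$, and $\theta_x$ and $\theta_\eta$ induce the same map at $x_r$.

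It remains to see that $\theta_q(E_q^\gamma)=M'^\gamma_q$. For $\gamma\in\Gamma_\eta$ both sides are the whole stalk. For $\gamma\notin\Gamma_\eta$, the point $q^\gamma$ is not in $Y$, so it is in $V$. Lemma~\ref{lem:lifts}, applied to the admissible set $V\cup(\eta+\Gamma)$, shows that $\theta_\eta$ identifies the images of $E^\gamma_q$ and $M'^\gamma_q$ at $\eta$. Since $M'_q$ embeds in $M'_\eta$, this finishes the proof.
\end{proof}

\end{document}
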